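\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Van}{\operatorname{Van}}

\begin{document}

\title[Mixed type orthogonality for almost every system]{Mixed type multiple orthogonal polynomials for almost every system of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the logarithmic asymptotics of mixed type multiple orthogonal polynomials without assuming that the weights are analytic or form an Angelesco or Nikishin system. The supports may coincide, overlap, or be arcs in the complex plane. There is a fixed smooth perturbation $h$ such that, for every system $w$, the asymptotic formulas hold for $w+th$ for all $t$ outside a set of Hausdorff dimension zero. The limit is given by a vector equilibrium problem. When the supports coincide, the zeros follow the equilibrium distribution of the common support. For real supports which interlace without overlapping, no exceptional set is needed. The proofs rest on a criterion in terms of block Hankel determinants, which uses no information on the location of zeros.
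\end{abstract}

\maketitle

{\it A.M.S. Subject Classification.} Primary: 42C05, 41A21; Secondary: 30E10, 31A15.

\section{Introduction}

Consider a finite positive measure $s$ with compact support $E\subset\R$, and two families of weights $w^1_0,\ldots,w^1_{m_1}$ and $w^2_0,\ldots,w^2_{m_2}$, continuous on $E$. Take $\n_1\in\Z_+^{m_1+1}$ and $\n_2\in\Z_+^{m_2+1}$ with $|\n_1|=|\n_2|+1$, where $|\cdot|$ is the sum of the components. The mixed type multiple orthogonal polynomials are polynomials $a_{\n,0},\ldots,a_{\n,m_1}$, not all zero, with $\deg a_{\n,j}<n_{1,j}$ and
\begin{equation}\label{orto}
\sum_{j=0}^{m_1}\int x^i a_{\n,j}\,w^1_jw^2_k\,ds=0,\qquad 0\le i<n_{2,k},\quad 0\le k\le m_2 .
\end{equation}
Type I is the case $m_2=0$ and type II is the case $m_1=0$. The multi-index is normal if every solution has $\deg a_{\n,j}=n_{1,j}-1$ for all $j$. The functions of the second kind are
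\[
\mathcal R_{\n,k}(z)=\sum_{j=0}^{m_1}\int\frac{a_{\n,j}(x)w^1_j(x)w^2_k(x)}{z-x}\,ds(x).
\]
These objects appear in simultaneous rational approximation, in number theory, and in models of non-intersecting paths; see \cite{FLLS,DK}.

The asymptotic results known to us depend on one of two special structures. The first is a sign structure which locates the zeros. Gonchar and Rakhmanov \cite{GR} treated measures on disjoint intervals. Nikishin \cite{Nik} treated the systems that bear his name, in which the quotients of the weights are iterated Markov functions. Gonchar, Rakhmanov and Sorokin \cite{GRS} joined both cases by means of trees, and Aptekarev and Lysov \cite{AL} allowed graphs with cycles. Fidalgo, L\'opez Garc\'{\i}a, L\'opez Lagomasino and Sorokin \cite{FLLS} obtained the logarithmic and ratio asymptotics of \eqref{orto} when both families are Nikishin systems; see also \cite{FL}. Strong asymptotics are known in several of these cases \cite{Apt,ADY}.

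The second structure is analytic continuation, which allows the contours of integration to be moved. This is the setting of Nuttall \cite{Nut} and Stahl \cite{Sta}. It is also how overlapping intervals are treated in \cite{AKV}.

For general smooth positive weights on intervals which overlap or coincide, neither structure is available, and we know of no result on the distribution of the zeros. No formula can hold for all such weights. For instance, Nikishin systems on one and the same interval have limit distributions that depend on the position of the other generating intervals. We prove that behavior of this kind is exceptional. There is one formula which holds for almost every system, in a strong sense of the term.

A finite positive measure $s$ in $\C$ is called \emph{thick} if its support is a finite union of continua, none reduced to a point, and there is $A$ such that
\[
s(\{z:|z-x|\le r\})\ge r^A
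\]
for all $x$ in the support and all sufficiently small $r$. Length on a finite union of intervals or rectifiable arcs is thick, and so is any Jacobi weight. Convergence \emph{in capacity in $\Omega$} means that, on each compact subset of $\Omega$ and for each $\varepsilon>0$, the logarithmic capacity of the set where the error exceeds $\varepsilon$ tends to zero. We write $\mu_a$ for the normalized zero counting measure of a polynomial $a$.

\begin{thm}\label{t1}
Let $s$ be thick with support $E\subset\R$. Let $\omega_E$ be the equilibrium measure of $E$ and $g_E$ its Green function with pole at infinity. There exist real $C^\infty$ functions $h^1_j,h^2_k$ with the following property. For arbitrary continuous weights $w^1_j,w^2_k$ there is a set $T\subset\C$ of Hausdorff dimension zero such that, for $t\notin T$, the polynomials \eqref{orto} of the weights
\[
w^1_j+th^1_j,\qquad w^2_k+th^2_k
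\]
behave as follows. Along every sequence $\Lambda$ with $N=|\n_1|\to\infty$ and $n_{i,j}/N\to p_{i,j}>0$, all but finitely many multi-indices are normal, and
\[
*\lim_{\n\in\Lambda}\mu_{a_{\n,j}}=\omega_E,\qquad j=0,\ldots,m_1 .
\]
Moreover, after multiplying each solution by a suitable constant,
\[
\lim_{\n\in\Lambda}|a_{\n,j}|^{1/N}=e^{p_{1,j}g_E},\qquad
\lim_{\n\in\Lambda}|\mathcal R_{\n,k}|^{1/N}=e^{-p_{2,k}g_E}
\]
in capacity in $\C\setminus E$.
\end{thm}

If the original weights are positive, so are the perturbed ones for small real $t$, and almost every such $t$ lies outside $T$. In the terminology of \cite{HSY}, the conclusion holds for a prevalent set of weights, in the space of continuous functions and also in $C^\infty$.

To cover different supports and Nikishin systems in one statement, we use graphs, as in \cite{GRS,AL}. Let $\Gamma$ be a finite connected directed graph with at least one edge and with vertex set $\cV$. Each vertex has an integer level, and $\lev(u)=\lev(v)+1$ for every edge $e=(u,v)$ from $u$ to $v$. To each edge we attach a compact set $E_e\subset\C$ of positive capacity and a complex measure $\sigma_e$ on $E_e$. Let $E_v^+$ and $E_v^-$ be the unions of the sets $E_e$ over the edges leaving and entering $v$, respectively. We assume only that
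\[
E_v^+\cap E_v^-=\emptyset,\qquad v\in\cV .
\]
Thus edges that leave the same vertex may carry overlapping sets, and so may edges that enter the same vertex. The unbounded component of $\C\setminus(E_v^+\cup E_v^-)$ is denoted by $\Omega_v$.

A \emph{form} is a vector $\Psi=(\Psi_v)$ defined, from the top level downwards, by
\begin{equation}\label{form}
\Psi_v(z)=P_v(z)+\sum_{e=(u,v)}\int\frac{\Psi_u(x)\,d\sigma_e(x)}{z-x},
\end{equation}
where the $P_v$ are polynomials. For $\n\in\Z^{\cV}$, let $\cS_\n$ be the space of forms such that $\Psi_v(z)=\mathcal O(z^{n_v-1})$ at infinity for all $v$. Counting equations gives $\dim\cS_\n\ge\sum n_v$. We put $N=\sum\max(n_v,0)$, and we call $\n$ \emph{balanced} if $\sum n_v=0$.

Problem \eqref{orto} corresponds to the complete bipartite graph. Its upper vertices $j$ have index $n_{1,j}$, its lower vertices $k$ have index $-n_{2,k}$, and $d\sigma_{(j,k)}=w^1_jw^2_k\,ds$. The components of a form in $\cS_\n$ are then the $a_{\n,j}$ and the $\mathcal R_{\n,k}$. The linear forms of \cite{FLLS} correspond to a path; see Section \ref{s7}.

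Let $V^\mu$ and $I(\mu)$ denote the logarithmic potential and energy of $\mu$. For a vector $\lambda=(\lambda_e)$ of positive measures of finite energy on the sets $E_e$, put
\[
\nu_v(\lambda)=\sum_{e\text{ leaves }v}\lambda_e-\sum_{e\text{ enters }v}\lambda_e,\qquad
J(\lambda)=\sum_{v}I(\nu_v(\lambda)).
\]
For $p\in\R^{\cV}$ with $\sum p_v=0$, let $\cM(p)$ be the class of those $\lambda$ for which $\nu_v(\lambda)$ has total mass $p_v$ for all $v$. Let $J^*(p)$ be the infimum of $J$ on $\cM(p)$.

We say that $\lambda$ is \emph{connected} if the edges with $\lambda_e\ne0$ connect all the vertices. The direction $p$ is \emph{admissible} if $\cM(p)$ has a connected element, and \emph{nondegenerate} if it has a connected minimizer. On a tree the two notions agree, because $p$ determines the masses of the $\lambda_e$. On any graph, an admissible $p$ is nondegenerate unless $\sum p_v$ vanishes over some proper nonempty set of vertices. So at most finitely many hyperplanes are excluded.

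\begin{lem}\label{equil}
If $\cM(p)\neq\emptyset$, the minimum $J^*(p)$ is attained, and the measures $\nu_v=\nu_v(\lambda)$ are the same for all minimizers $\lambda$. If $\lambda$ is a connected minimizer, there are constants $\gamma_v$, unique up to a common additive constant, such that the functions $U_v=\gamma_v-V^{\nu_v}$ satisfy, for every edge $e=(u,v)$,
\begin{equation}\label{var}
U_u\le U_v\quad\text{quasi-everywhere on }E_e,\qquad U_u=U_v\quad\lambda_e\text{-a.e.}
\end{equation}
\end{lem}

Equilibrium problems of this kind are studied in \cite{AL,BKMW}. A short proof of the lemma is given in Section \ref{s3}.

We say that $\sigma=(\sigma_e)$ \emph{has equilibrium asymptotics} if the following holds for every nondegenerate $p$, every sequence $\Lambda$ with $\sum n_v=1$, $N\to\infty$ and $\n/N\to p$, and every choice of nonzero $\Psi_\n\in\cS_\n$.
\begin{itemize}
\item[a)] There are constants $\kappa_\n>0$ such that, for every $v$,
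\[
\lim_{\n\in\Lambda}|\kappa_\n\Psi_{\n,v}|^{1/N}=e^{U_v}\quad\text{in capacity in }\Omega_v .
\]
\item[b)] If $E_v^+\cup E_v^-$ has zero area and connected complement, then
\[
\frac1N\sum_{\Psi_{\n,v}(x)=0}\delta_x\longrightarrow\sum_{e\text{ leaves }v}\lambda_e
\]
against continuous functions with compact support in $\C\setminus E_v^-$.
\end{itemize}

\begin{thm}\label{t2}
For each edge, let $s_e$ be a thick measure with support $E_e\subset\C$. There exist real $C^\infty$ functions $h_e$ with the following property. For arbitrary complex measures $\sigma_e$ on $E_e$, the system $(\sigma_e+th_es_e)$ has equilibrium asymptotics for all $t\in\C$ outside a set of Hausdorff dimension zero. For these $t$, along every admissible direction, $\cS_\n$ is eventually one-dimensional and each $\Psi_{\n,v}$ has exact order $z^{n_v-1}$ at infinity.
\end{thm}

In particular, for almost every choice of weights, the theorem of Gonchar and Rakhmanov holds for intervals in arbitrary position. Likewise, the logarithmic asymptotics of \cite{FLLS} holds for Nikishin systems on arbitrary arcs, with no symmetry condition on the arcs.

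For real sets that do not overlap, the same method needs no exceptional set.

\begin{thm}\label{t3}
Let $s_e$ be thick with support $E_e\subset\R$. Assume that the sets attached to the edges incident to any one vertex are pairwise disjoint; their convex hulls may intersect. If $d\sigma_e=e^{i\theta_e}ds_e$, with $\theta_e$ real and $C^\infty$, then $\sigma$ has equilibrium asymptotics.
\end{thm}

For type II and measures of constant sign, this is the setting of \cite{AL}. For a single complex measure on the line, see \cite{BKT}. Theorem 1 of \cite{FLLS} requires constant signs and disjoint convex hulls. In return, it allows all regular measures and gives uniform convergence.

The three theorems follow from a deterministic criterion, Theorem \ref{crit}. Its idea is the following. Suppose that one component of $\Psi_\n$ is exponentially smaller than predicted. Multiplying $\Psi_\n$ by all polynomials of degree less than $\delta N$, we obtain about $\delta N$ independent approximate solutions for a neighboring multi-index. This lowers a block Hankel determinant by a factor $e^{-c\delta N^2}$. Thus it suffices to know the determinants up to factors $e^{o(N^2)}$. At that scale cancellation is rare, because the determinants are polynomials of degree only $\mathcal O(N)$ in the measures.

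Several ingredients are classical. Bounding Hankel determinants by a capacity goes back to P\'olya \cite{Pol}, and Buslaev \cite{Bus} used such bounds for multipoint Pad\'e approximants. Multiple integral formulas for Angelesco and Nikishin systems are found in \cite{Kui}. The maximal size of their integrands is determined in \cite{BLW}.

Section \ref{s2} contains the determinantal identities and Section \ref{s3} the energy estimates. The criterion is proved in Section \ref{s4}. Theorems \ref{t1} and \ref{t2} are proved in Section \ref{s5}, and Theorem \ref{t3} in Section \ref{s6}. Section \ref{s7} gives applications to Hermite-Pad\'e approximation.

\section{Normality and determinantal relations}\label{s2}

Let $c_{v,i}(\Psi)$ be the coefficient of $z^i$ in the Laurent expansion of $\Psi_v$ at infinity. Fix $\n$ with $b=\sum n_v\ge0$, and an integer $L\ge\max(0,\max n_v)$. The forms with $\deg P_v<L$ make up a space of dimension $L\,\#\cV$, with coordinates $c_{v,i}$, $0\le i<L$.

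Given linear functionals $f_1,\ldots,f_b$, let $D_\n[f_1,\ldots,f_b]$ be the determinant, in these coordinates, of the functionals
\[
c_{v,i}\quad(v\in\cV,\ n_v\le i<L),\qquad f_1,\ldots,f_b .
\]
Up to sign, it does not depend on $L$. For balanced $\n$ we write $D_\n$ or $D_\n(\sigma)$. In the bipartite case this is the block Hankel determinant of the moments. Clearly $D_\n\ne0$ if and only if $\cS_\n=\{0\}$.

Fix marked points $(v_1,z_1),\ldots,(v_b,z_b)$ with $z_l\notin E^-_{v_l}$. Choose $N_e\ge0$ points $x_{e,i}\in E_e$ for each edge. Let $X_v$ be the list of the points on the edges leaving $v$, followed by the $z_l$ with $v_l=v$. Let $Y_v$ be the list of the points on the edges entering $v$. The edges are taken in a fixed order. We call the points a \emph{configuration for $\n$} if
\begin{equation}\label{flow}
\#X_v-\#Y_v=n_v,\qquad v\in\cV .
\end{equation}
With $\Van$ denoting the Vandermonde determinant, put
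\[
\mathcal C=\prod_{v}\frac{\Van(X_v)\Van(Y_v)}{\prod_{x\in X_v,\,y\in Y_v}(x-y)} .
\]
This function is symmetric in the points of any one edge.

\begin{prop}\label{formula}
Let $f_l(\Psi)=\Psi_{v_l}(z_l)$. Then
\begin{equation}\label{gas}
D_\n[f_1,\ldots,f_b]=\sum_{(N_e)}\frac{\pm1}{\prod_eN_e!}\int\mathcal C\,\prod_e\prod_{i=1}^{N_e}d\sigma_e(x_{e,i}).
\end{equation}
The sum is over the $(N_e)$ that satisfy \eqref{flow}. The signs depend neither on the measures nor on the positions of the points.
\end{prop}

\begin{proof}
Both sides are continuous under weak star convergence of bounded sequences of measures. So we may assume that the measures have finitely many atoms. Let atom $\alpha$ have position $x_\alpha$, mass $w_\alpha$ and edge $(u_\alpha,v_\alpha)$. Introduce new unknowns $\phi_\alpha$, write
\[
\Psi_v(z)=P_v(z)+\sum_{v_\alpha=v}\frac{\phi_\alpha}{z-x_\alpha},
\]
and add the rows $\phi_\alpha-w_\alpha\Psi_{u_\alpha}(x_\alpha)$. When the atoms are ordered by level, these rows are unitriangular with respect to $\phi$. Hence the enlarged determinant equals $\pm D_\n[f_1,\ldots,f_b]$.

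Expand it by linearity in the new rows. Choosing the term $\phi_\alpha$ removes both the row and the unknown of that atom. If $\mathcal I$ is the set of the remaining atoms, we get $\prod_{\mathcal I}(-w_\alpha)$ times a determinant with one block for each vertex. The unknowns of block $v$ are $P_v$ and the residues at the points of $Y_v$. Its rows are the $c_{v,i}$, $n_v\le i<L$, and the evaluations at $X_v$. The determinant vanishes unless all blocks are square, which is condition \eqref{flow}.

In a square block write $\Psi_v=Q/\omega$, with $\omega(z)=\prod_{y\in Y_v}(z-y)$ and $\deg Q<L+\#Y_v$. The passage from the unknowns to the coefficients of $Q$ has determinant $\pm\Van(Y_v)$. The rows $c_{v,i}$ involve only the top $L-n_v$ coefficients of $Q$, and they do so unitriangularly. On the other $\#X_v$ coefficients, the evaluations have determinant $\pm\Van(X_v)/\prod_{x\in X_v}\omega(x)$.

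Therefore the term equals $\pm\mathcal C\prod_{\mathcal I}w_\alpha$, with a sign fixed by the numbers $N_e$. Since $\mathcal C$ is symmetric and vanishes when two points of one edge coincide, the sum over $\mathcal I$ is \eqref{gas}.
\end{proof}

Summing \eqref{flow} over the vertices above a given level shows that $N_e\le\sum|n_v|$. For balanced $\n$, every configuration has exactly $d(\n)=\sum\lev(v)n_v$ points. Thus $D_\n(\sigma)$ is a homogeneous polynomial in $\sigma$ of degree $d(\n)=\mathcal O(N)$.

The next lemma converts approximate solutions into a bound for a determinant.

\begin{lem}\label{laplace}
Let $\cT\subset\cS_\n$ be a subspace of dimension $r$, with $1\le r\le b$. Let $\cF$ be a compact family of linear functionals such that $\|\Phi\|=\max_{f\in\cF}|f(\Phi)|$ is a norm on $\cT$. Put
\[
B=\max\{|D_\n[g_1,\ldots,g_b]|:g_1,\ldots,g_b\in\cF\}.
\]
If $f_1,\ldots,f_b\in\cF$ satisfy $|f_l(\Phi)|\le\vartheta\|\Phi\|$ on $\cT$, then
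\[
|D_\n[f_1,\ldots,f_b]|\le(b\vartheta)^rB .
\]
\end{lem}

\begin{proof}
If the functionals $c_{v,i}$ that define $\cS_\n$ are dependent, all the determinants vanish. Otherwise $\dim\cS_\n=b$, and for any basis $(\Phi^m)$ of $\cS_\n$ the quantity $D_\n[f_1,\ldots,f_b]$ is a fixed multiple of $\det(f_l(\Phi^m))$.

Choose $g_1,\ldots,g_r\in\cF$ whose determinant on $\cT$ has maximal modulus. Let $\Phi^1,\ldots,\Phi^r$ be the dual basis of $\cT$. By Cramer's rule, $\|\Phi^m\|\le1$. Complete it to a basis of $\cS_\n$ with vectors annihilated by $g_1,\ldots,g_r$. Laplace expansion along the first $r$ columns gives
\[
D_\n[f_1,\ldots,f_b]=\sum_{\#\mathcal I=r}\pm\det\big(f_l(\Phi^m)\big)_{l\in\mathcal I,\,m\le r}\;D_\n[g_1,\ldots,g_r,(f_l)_{l\notin\mathcal I}].
\]
The right-hand side is at most $\binom br r!\,\vartheta^rB$ in modulus.
\end{proof}

A \emph{gauge} is a family of polynomials $\pi=(\pi_v)$ with $1/2\le|\pi_v|\le2$ on $E_v^+\cup E_v^-$. Put $\deg\pi=\max\deg\pi_v$, and
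\[
\sigma^\pi_e=(\pi_v/\pi_u)\,\sigma_e,\qquad e=(u,v).
\]
For a polynomial $Q$, the difference $Q(z)\int\frac{d\tau(x)}{z-x}-\int\frac{Q(x)d\tau(x)}{z-x}$ is a polynomial. Hence, if $\Psi$ is a form for $\sigma$, then $(Q\pi_v\Psi_v)_v$ is a form for $\sigma^\pi$.

\section{Energy estimates}\label{s3}

We use the following fact \cite[Lemma I.1.8]{ST}. If $\mu$ is a difference of compactly supported positive measures of finite energy and $\mu(\C)=0$, then $I(\mu)\ge0$, with equality only for $\mu=0$. Subtracting a multiple of the uniform measure on the circle $|z|=R$, we obtain, for $\mu$ of any mass,
\begin{equation}\label{pos}
I(\mu)\ge-\mu(\C)^2\log R\qquad\text{if $\mu$ is supported in }|z|\le R .
\end{equation}

We also use an elementary property of spanning trees. Given $q\in\R^{\cV}$ with $\sum q_v=0$, there are unique numbers on the edges of the tree whose outflow minus inflow at each $v$ is $q_v$. They depend linearly on $q$, and they are integers when the $q_v$ are.

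\begin{proof}[Proof of Lemma \ref{equil}]
The masses of the $\lambda_e$ are bounded by $\sum|p_v|$ on $\cM(p)$. Each $I(\nu_v(\lambda))$ consists of the energies of two positive measures and a mutual energy between the disjoint sets $E_v^\pm$. So $J$ is weak star lower semicontinuous, and the minimum is attained. If $\lambda,\lambda'\in\cM(p)$, then
\[
J\Big(\frac{\lambda+\lambda'}2\Big)=\frac{J(\lambda)+J(\lambda')}2-\frac14\sum_vI(\nu_v(\lambda)-\nu_v(\lambda')).
\]
This shows that the $\nu_v$ are unique.

Let $\lambda$ be a connected minimizer. Choose a spanning tree made of edges with $\lambda_e\ne0$. Define the $\gamma_v$, up to a common constant, by requiring $\int(U_v-U_u)\,d\lambda_e=0$ on the edges of the tree. For a vector $\eta=(\eta_e)$ of signed measures of finite energy put
\[
\Theta(\eta)=\sum_{e=(u,v)}\int(U_v-U_u)\,d\eta_e=-\sum_v\int U_v\,d\nu_v(\eta).
\]
Let $\rho_v$ be further measures of finite energy, and let $q_v$ be the total mass of $\nu_v(\eta)+\rho_v$. Expanding the energy gives
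\begin{equation}\label{expand}
\begin{split}
\sum_vI\big(\nu_v+\nu_v(\eta)+\rho_v\big)={}&J^*(p)+2\gamma\cdot q+2\Theta(\eta)\\
&-2\sum_v\int U_v\,d\rho_v+\sum_vI\big(\nu_v(\eta)+\rho_v\big).
\end{split}
\end{equation}

Fix an edge $e=(u,v)$. Let $\tau$ be either a positive measure of finite energy on $E_e$, or $-\lambda_e$. Take $\rho=0$. Let $\eta$ consist of $\tau$ on $e$ plus multiples of the components of $\lambda$ on the tree, chosen so that $q=0$. Then $\lambda+\varepsilon\eta\in\cM(p)$ for small $\varepsilon>0$. By minimality,
\[
\int(U_v-U_u)\,d\tau=\Theta(\eta)\ge0 .
\]
The first choice of $\tau$ gives the inequality in \eqref{var}, and the second then gives the equality. Conversely, \eqref{var} forces our choice of the differences $\gamma_u-\gamma_v$ on the tree.
\end{proof}

For the rest of this section and in the next one, $\lambda$, $\gamma$ and $U_v$ refer to a fixed nondegenerate $p$. In \eqref{expand}, take $\rho=0$ and let $\eta$ be made of multiples of the components of $\lambda$ on the tree. We find that, for all small $q$ with $\sum q_v=0$, the direction $p+q$ is admissible and
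\begin{equation}\label{above}
J^*(p+q)\le J^*(p)+2\gamma\cdot q+C|q|^2 .
\end{equation}

Define the weighted evaluations
\[
f_{v,z}(\Psi)=\Psi_v(z)e^{-NU_v(z)},\qquad z\in\Omega_v .
\]

\begin{lem}\label{upper}
Let the disk $|z|\le R$ contain all the sets $E_e$, and let $K_v\subset\Omega_v$ be compact subsets of this disk. Consider a sequence of numbers $N\to\infty$ and of multi-indices $\mathbf m$ with $\mathbf m/N\to p+q$ and $b=\sum m_v\ge0$. The measures may vary with $N$, provided that their total variations are bounded. Let $B_{\mathbf m}$ be the maximum of $|D_{\mathbf m}[f_1,\ldots,f_b]|$ over all $f_l\in\{f_{v,z}:v\in\cV,\ z\in K_v\}$. Then
\[
\limsup\frac{\log B_{\mathbf m}}{N^2}\le-\frac12J^*(p)-\gamma\cdot q+\frac12|q|^2\log R .
\]
\end{lem}

\begin{proof}
The sum in \eqref{gas} has $N^{\mathcal O(1)}$ terms, and the product measures have variation $e^{\mathcal O(N)}$. So it suffices to bound $|\mathcal C|\prod_le^{-NU_{v_l}(z_l)}$ along an arbitrary sequence of configurations.

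Pass to a subsequence along which the counting measures, divided by $N$, converge. Call the limit $\lambda'_e$ for the points on $e$, and $\rho_v$ for the marked points at $v$. The denominators in $\mathcal C$ involve disjoint compact sets, and $U_v$ is continuous on $K_v$. In the Vandermonde factors we truncate the logarithmic kernel. This gives
\[
\limsup\frac1{N^2}\log\Big(|\mathcal C|\prod_le^{-NU_{v_l}(z_l)}\Big)\le-\frac12\sum_vI\big(\nu_v(\lambda')+\rho_v\big)-\sum_v\int U_v\,d\rho_v .
\]
The bound is $-\infty$ if one of the limit measures has infinite energy.

Otherwise apply \eqref{expand} with $\eta=\lambda'-\lambda$. By \eqref{flow}, the mass of $\nu_v(\eta)+\rho_v$ is $q_v$. By \eqref{var}, $\Theta(\eta)=\Theta(\lambda')\ge0$. The integrals of $U_v$ cancel, and \eqref{pos} bounds the last sum in \eqref{expand}.
\end{proof}

For $b=0$ and $q=0$, the lemma is an inequality of P\'olya type, valid for every $\sigma$:
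\begin{equation}\label{polya}
\limsup N^{-2}\log|D_\n(\sigma)|\le-\tfrac12J^*(p).
\end{equation}

We also need configurations which attain this size. For balanced $\n$, call a configuration \emph{separated} if any two of its points are at distance at least $N^{-4}$. Let $Z_\n$ be the maximum of $|\mathcal C|$ over the separated configurations, and put $Z_\n=0$ if there are none.

\begin{lem}\label{fekete}
Suppose that each $E_e$ is a finite union of continua, none reduced to a point. Let $p'$ be admissible. If $\n$ is balanced, $N\to\infty$ and $\n/N\to p'$, then
\[
\liminf N^{-2}\log Z_\n\ge-\tfrac12J^*(p').
\]
\end{lem}

\begin{proof}
Convex combinations of a minimizer with a connected element of $\cM(p')$ are connected. So it suffices to prove the bound with $J(\lambda')$ in place of $J^*(p')$, for each connected $\lambda'\in\cM(p')$.

Fix a spanning tree on which $\lambda'_e\neq0$. Off the tree, let $N_e$ be the integer part of $N\lambda'_e(\C)$. On the tree, determine $N_e$ from \eqref{flow}. Then $N_e/N\to\lambda'_e(\C)$ for all $e$, and all $N_e\ge0$ for large $N$.

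Choose the points $x_{e,i}$ independently at random, with laws $\lambda'_e/\lambda'_e(\C)$. Then move them one at a time, by at most $N^{-2}$ inside $E_e$, so that each is at distance at least $N^{-4}$ from the points already moved. This is possible for large $N$. Indeed, $E_e$ has points at every distance in $[0,N^{-2}]$ from $x_{e,i}$, while the earlier points exclude a set of distances of length $\mathcal O(N^{-3})$.

Suppose that the distance between two points changes from $t$ to $t'$. If $t\ge1/N$, then $|\log t'-\log t|\le C/N$. If $t<1/N$, then $\log t'\ge-4\log N\ge4\log t$. For large $N$ the second case does not occur in the denominators of $\mathcal C$. Thus the new value of $\log|\mathcal C|$ is at least the old one, minus $\mathcal O(N)$, minus a constant times $\sum\log(1/t)$ over the pairs with $t<1/N$.

The expectation of this last sum is $o(N^2)$, because $\log|x-y|$ is integrable with respect to each $\lambda'_e\times\lambda'_{e'}$. The expectation of the old value of $\log|\mathcal C|$ is $-\frac12N^2J(\lambda')+o(N^2)$. Some choice of the points does at least as well as the expectation.
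\end{proof}

\section{Asymptotic distribution of zeros}\label{s4}

\begin{defn}\label{reg}
The system $\sigma$ is \emph{regular} if the following holds. For every admissible $p'$ and every sequence of balanced multi-indices with $N\to\infty$ and $\n/N\to p'$, there are gauges $\pi_\n$ with $\deg\pi_\n=o(N)$ such that
\[
\liminf N^{-2}\log|D_\n(\sigma^{\pi_\n})|\ge-\tfrac12J^*(p').
\]
\end{defn}

Since $J^*$ is homogeneous of degree two, $N$ may be replaced here by any sequence of numbers tending to infinity for which $\n/N$ has an admissible limit. For one positive measure and the trivial gauge, the definition asks that the Hankel determinants be as large as the capacity of the support allows. This is the reason for the name; compare \cite{StTo}.

\begin{thm}\label{crit}
Every regular system has equilibrium asymptotics.
\end{thm}

We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{Hor}. Let $u_n$ be subharmonic in a domain and locally uniformly bounded above. Either $u_n\to-\infty$ locally uniformly, or a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. In the second case, $\limsup\max_Ku_n\le\max_Ku$ along that subsequence, for each compact set $K$.

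\begin{proof}
Fix $p$, $\Lambda$ and $\Psi=\Psi_\n$ as in the definition of equilibrium asymptotics, and let $M=\#\cV$. Choose $R_0>1$ so that all the $E_e$ lie in $|z|<R_0$. For each $v$, let $K_v\subset\Omega_v$ be a compact set containing the circle $|z|=R_0$.

The $\Psi_v$ cannot all vanish near infinity, since then all the $P_v$ would be zero. So we may normalize $\Psi$ by
\begin{equation}\label{norm}
\max_v\max_{z\in K_v}|f_{v,z}(\Psi)|=1 .
\end{equation}
Put $u_{\n,v}=N^{-1}\log|\Psi_v|-U_v$. The main part of the proof is to show that
\begin{equation}\label{claim}
u_{\n,v}\to0\quad\text{in }L^1_{\rm loc}(\{|z|>R_0\}),\qquad v\in\cV .
\end{equation}

\emph{Step 1. If \eqref{claim} fails, one component is exponentially small.} We have
\begin{equation}\label{infty}
U_v(z)=\gamma_v+p_v\log|z|+\mathcal O(1/|z|),\qquad z\to\infty .
\end{equation}
Hence $u_{\n,v}-(n_v/N-p_v)\log|z|$ is subharmonic, or identically $-\infty$, in $\{|z|>R_0\}\cup\{\infty\}$. By \eqref{norm} and the maximum principle, it is at most $o(1)$ there.

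Suppose that \eqref{claim} fails for a vertex $v_0$. Along a subsequence, these functions tend either to $-\infty$ or to a subharmonic function $u\le0$ which is not identically zero. Such a function is strictly negative, so its maximum on $\{|z|\ge2R_0\}\cup\{\infty\}$ is negative. Therefore there is $c>0$ such that, for every fixed $R\ge2R_0$ and all large $\n$ in the subsequence,
\begin{equation}\label{small}
|f_{v_0,z}(\Psi)|\le e^{-cN},\qquad|z|=R .
\end{equation}
It is essential that $c$ does not depend on $R$.

Choose $\rho>0$ so that the closed $\rho$-neighborhood of each $K_v$ lies in $\Omega_v$. Then fix $R\ge 2R_0$ so large that these neighborhoods lie in $|z|<R$, and that the error term in \eqref{infty} is at most $c/(4M)$ in modulus on $|z|=R$. Let $K'_v$ be the union of the neighborhood of $K_v$ and the circle $|z|=R$. Put $\cF=\{f_{v,z}:v\in\cV,\ z\in K'_v\}$. Below, the constants in $\mathcal O(\cdot)$ may depend on $R$ and $\rho$, but not on the small parameter $\delta>0$.

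\emph{Step 2. A large space of approximate solutions.} Let $r=\lfloor\delta N\rfloor$ and $b=2Mr+1$. Let $\mathbf 1$ be the vector of ones and $\mathbf e$ the unit vector of $v_0$. Define
\[
\mathbf m=\n+2r\mathbf 1,\qquad\n'=\mathbf m-b\,\mathbf e .
\]
Then $\sum m_v=b$, the multi-index $\n'$ is balanced, and
\[
\mathbf m/N\to p+2\delta\mathbf 1,\qquad\n'/N\to p+q,\qquad q=2\delta(\mathbf 1-M\mathbf e).
\]
By regularity and \eqref{above}, for small $\delta$ there are gauges $\pi$ with $\deg\pi=o(N)$ such that
\begin{equation}\label{lower}
\liminf N^{-2}\log|D_{\n'}(\sigma^\pi)|\ge-\tfrac12J^*(p)-\gamma\cdot q-\mathcal O(\delta^2).
\end{equation}
In Steps 2 and 3, all spaces and determinants refer to $\sigma^\pi$. For large $N$ we have $\deg\pi\le r$, so
\[
\cT=\{(Q\pi_v\Psi_v)_v:\deg Q<r\}
\]
is an $r$-dimensional subspace of $\cS_{\mathbf m}$.

Let the maximum in \eqref{norm} be attained at $(v_1,z_1)$. Denote by $\langle\cdot\rangle$ the mean over the circle $|z-z_1|=\rho$, and put $A_0=1+2R/\rho$. For $a\in\C$ and $|z|=R$,
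\[
|z-a|\le A_0\max(\rho,|z_1-a|)=A_0\exp\langle\log|\cdot-a|\rangle .
\]
Consequently, every nonzero polynomial $G$ satisfies
\begin{equation}\label{mahler}
\log\max_{|z|=R}|G|\le\deg G\,\log A_0+\langle\log|G|\rangle .
\end{equation}

Let $\Phi=(Q\pi_v\Psi_v)_v$ be a nonzero element of $\cT$, and $\|\Phi\|=\max_{f\in\cF}|f(\Phi)|$. By subharmonicity, $\langle u_{\n,v_1}\rangle\ge u_{\n,v_1}(z_1)=0$. Hence
\[
\log\|\Phi\|\ge\langle\log|Q|\rangle+\langle\log|\pi_{v_1}|\rangle .
\]
Apply \eqref{mahler} to $Q$ and to $\pi_{v_1}$, noting that $\max_{|z|=R}|\pi_{v_1}|\ge1/2$. We get
\[
\max_{|z|=R}|Q|\le2A_0^{2r}\|\Phi\| .
\]
In particular, $\|\cdot\|$ is a norm on $\cT$. Since $|\pi_{v_0}|\le2$ on a set of positive capacity, the Bernstein--Walsh inequality gives $|\pi_{v_0}|\le e^{o(N)}$ on $|z|=R$. Together with \eqref{small}, this yields
\begin{equation}\label{theta}
|f_{v_0,z}(\Phi)|\le\vartheta\|\Phi\|,\quad|z|=R,\qquad\text{where }\vartheta=A_0^{2r}e^{-cN+o(N)} .
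\end{equation}

\emph{Step 3. The contradiction.} By the definition of the determinants,
\[
D_{\n'}=\pm D_{\mathbf m}\big[(c_{v_0,i})_{n'_{v_0}\le i<m_{v_0}}\big].
\]
The functional $c_{v_0,i}$ is the mean of $z^{-i}e^{NU_{v_0}(z)}f_{v_0,z}$ over the circle $|z|=R$. For the $b$ values of $i$ involved, $|i-Np_{v_0}|\le2M\delta N+o(N)$. So on that circle
\[
\frac1N\log\big|z^{-i}e^{NU_{v_0}(z)}\big|\le\gamma_{v_0}+\frac c{4M}+\mathcal O(\delta)+o(1).
\]
By multilinearity, Lemma \ref{laplace} and \eqref{theta},
\[
|D_{\n'}|\le\exp\Big(bN\Big(\gamma_{v_0}+\frac c{4M}+\mathcal O(\delta)+o(1)\Big)\Big)\,(b\vartheta)^r\,B_{\mathbf m}.
\]
Lemma \ref{upper}, applied with the sets $K_v'$ and the direction $p+2\delta\mathbf 1$, bounds $B_{\mathbf m}$. We obtain
\begin{align*}
\limsup\frac{\log|D_{\n'}|}{N^2}
&\le2M\delta\gamma_{v_0}+\frac{c\delta}2-c\delta-\frac12J^*(p)-2\delta\,\gamma\cdot\mathbf 1+\mathcal O(\delta^2)\\
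&=-\frac12J^*(p)-\gamma\cdot q-\frac{c\delta}2+\mathcal O(\delta^2).
\end{align*}
For small $\delta$ this contradicts \eqref{lower}. Thus \eqref{claim} holds.

\emph{Step 4. Proof of a) and b).} Relation \eqref{claim} holds for every choice of the sets $K_v$. Hence the normalizations \eqref{norm} for two different choices differ by a factor $e^{o(N)}$. Fix one of them. Then $\limsup u_{\n,v}\le0$ locally uniformly in $\Omega_v$. Any $L^1_{\rm loc}$ limit of a subsequence is subharmonic, nonpositive, and zero near infinity, so it vanishes identically. Therefore $u_{\n,v}\to0$ in $L^1_{\rm loc}(\Omega_v)$.

Let $K\subset G$, where $K$ is compact and $G$ is open and relatively compact in $\Omega_v$. Taking Laplacians, we see that $\Psi_v$ has $o(N)$ zeros in $G$. Let $\omega_\n$ be the monic polynomial with these zeros. The harmonic functions $N^{-1}\log|\Psi_v/\omega_\n|$ converge to $U_v$ in $L^1(G)$, hence uniformly on $K$. Moreover $|\omega_\n|\le e^{o(N)}$ on $K$. The set $\{|\omega_\n|\le e^{-\varepsilon N}\}$ is empty or has capacity $e^{-\varepsilon N/\deg\omega_\n}$, which tends to zero. This proves a).

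Under the hypothesis of b), the boundary of a small neighborhood of $E_v^+$ lies in $\Omega_v$, and $\Psi_v$ is holomorphic on the closure of that neighborhood. By the maximum principle, the functions $N^{-1}\log|\Psi_v|$ are locally uniformly bounded above in $\C\setminus E_v^-$. Each of their $L^1_{\rm loc}$ limits equals $U_v$ off a set of area zero. Hence they converge to $U_v$ in $L^1_{\rm loc}(\C\setminus E_v^-)$. Taking Laplacians gives b).
\end{proof}

\section{Proof of Theorems 1 and 2}\label{s5}

In this section $s_e$ is thick with support $E_e$, and $hs$ stands for the system $(h_es_e)$. We first construct, for each multi-index, one smooth system with a large determinant.

\begin{lem}\label{test}
For every balanced $\n$ with $Z_\n>0$ and $N$ sufficiently large, there are real $C^\infty$ functions $h^\n_e$, with derivatives of order $i$ bounded by $C_iN^{7i}$, such that
\[
|D_\n(h^\n s)|\ge Z_\n N^{-CN}.
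\]
For the complete bipartite graph with $s_e=s$ on all edges, one can take $h^\n_{(j,k)}=h^{1,\n}_jh^{2,\n}_k$, where the factors satisfy the same bounds.
\end{lem}

\begin{proof}
Let $x_1,\ldots,x_d$, $d=d(\n)$, be a separated configuration with $|\mathcal C|=Z_\n$. Let $e(l)$ be the edge of $x_l$. Fix a smooth function $0\le\chi\le1$ which equals $1$ on $|z|\le1/2$ and vanishes for $|z|\ge1$. Put
\[
\chi_l(z)=\chi\big(N^7(z-x_l)\big),\qquad\tau_l=\chi_l^2\,s_{e(l)} .
\]
The $\chi_l$ have disjoint supports, and $\tau_l(\C)\ge N^{-C}$ by thickness.

When each $x_l$ moves in the support of $\chi_l$, each of the $\mathcal O(N^2)$ linear factors of $\mathcal C$ has relative change $\mathcal O(N^{-3})$. So $\mathcal C$ is multiplied by $1+\mathcal O(1/N)$, and
\begin{equation}\label{bump}
\Big|\int\mathcal C\,d\tau_1\cdots d\tau_d\Big|\ge Z_\n N^{-CN}.
\end{equation}

Let $H(t_1,\ldots,t_d)$ be the value of $D_\n$ for the measures $\sigma_e=\sum_{e(l)=e}t_l\tau_l$. It is a homogeneous polynomial of degree $d$. By \eqref{gas}, its coefficient of $t_1\cdots t_d$ is, up to sign, the integral in \eqref{bump}. This coefficient is also the mean of $t_1\cdots t_d\,H(t)$ over $t\in\{-1,1\}^d$. Hence $|H(t)|\ge Z_\n N^{-CN}$ for some choice of signs. With these signs, take
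\[
h^\n_e=\sum_{e(l)=e}t_l\chi_l^2 .
\]
In the bipartite case, let $h^{1,\n}_j$ be the sum of $t_l\chi_l$ over the points whose edge leaves $j$. Let $h^{2,\n}_k$ be the sum of $\chi_l$ over the points whose edge enters $k$. Since the supports are disjoint, their product is $h^\n_{(j,k)}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
We treat both theorems together. For Theorem \ref{t2}, let $F_\n$ be $D_\n$ as a function of the system of measures, and identify a vector of functions $h$ with $hs$. For Theorem \ref{t1}, let $F_\n$ be $D_\n$ as a function of the weights $(w^1,w^2)$, and let $h^\n=(h^{1,\n},h^{2,\n})$. In both cases $F_\n$ is a homogeneous polynomial of some degree $d=\mathcal O(N)$. Only the multi-indices covered by Lemma \ref{test} are considered. There are $N^{\mathcal O(1)}$ of them for each $N$.

For any $x$ and $y$, the polynomial $\xi\mapsto F_\n(x+\xi y)$ has $F_\n(y)$ as its coefficient of $\xi^d$. Factoring it, we find that
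\begin{equation}\label{roots}
|F_\n(x+\xi y)|\ge|F_\n(y)|\,e^{-d\sqrt N}
\end{equation}
for all $\xi$ outside $d$ disks of radius $e^{-\sqrt N}$.

Let the $\xi_\n$ be independent and uniformly distributed on $[0,1]$, and put
\[
h=\sum_\n\xi_\n e^{-\sqrt N}h^\n .
\]
The series converges with all its derivatives. Fix $\n$, condition on the other variables, and apply \eqref{roots} with $y=e^{-\sqrt N}h^\n$. This shows that
\[
|F_\n(h)|\ge|F_\n(h^\n)|\,e^{-2d\sqrt N}
\]
with probability at least $1-2de^{-\sqrt N}$. By the Borel--Cantelli lemma, almost surely this holds for all but finitely many $\n$. We fix one such $h$.

Now let $x$ be an arbitrary system of measures, or of weights. Apply \eqref{roots} with $y=h$. Let $T$ be the set of those $t$ which lie in the exceptional disks for infinitely many $\n$. Since $\sum_\n d\,e^{-\alpha\sqrt N}<\infty$ for every $\alpha>0$, the set $T$ has Hausdorff dimension zero. For $t\notin T$ and all but finitely many $\n$,
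\begin{equation}\label{final}
|F_\n(x+th)|\ge Z_\n\,e^{-CN^{3/2}} .
\end{equation}
By Lemma \ref{fekete}, the perturbed system is regular, with the trivial gauge. By Theorem \ref{crit}, it has equilibrium asymptotics.

Suppose that $\sum n_v=1$ and that $\n/N$ tends to an admissible direction. Lowering any one component of $\n$ by one gives a balanced multi-index. By \eqref{final} and Lemma \ref{fekete}, its determinant is nonzero when $N$ is large. So no nonzero element of $\cS_\n$ has a component of order lower than $z^{n_v-1}$. It follows that $\dim\cS_\n=1$. This completes the proof of Theorem \ref{t2} and gives the normality in Theorem \ref{t1}.

It remains to solve the equilibrium problem of Theorem \ref{t1}. Take $\lambda_{(j,k)}=p_{1,j}p_{2,k}\,\omega_E$. Then $\nu_j=p_{1,j}\omega_E$ and $\nu_k=-p_{2,k}\omega_E$, which minimize every term of $J$ separately. So $\lambda$ is a connected minimizer. The functions $U_j=p_{1,j}g_E$ and $U_k=-p_{2,k}g_E$ satisfy \eqref{var}, and a) gives the stated limits. Finally, b) gives the distribution of the zeros. No mass escapes to infinity, because $\deg a_{\n,j}/N\to p_{1,j}$.
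\end{proof}

\begin{rem}
The same argument applies to natural random weights. Let the $E_e$ be real, and let $W=(W_e)$ be independent Brownian motions started at a point to the left of all the sets. For every $\sigma$, the system $\sigma+Ws$ almost surely has equilibrium asymptotics. Indeed, $h^\n$ has Cameron--Martin norm $\|h^\n\|\le N^{C}$. Write $W=W'+\xi h^\n/\|h^\n\|$, with $\xi$ standard normal and independent of $W'$. Then \eqref{roots} and the Borel--Cantelli lemma give the bound \eqref{final} for $D_\n(\sigma+Ws)$.
\end{rem}

\begin{rem}
The exceptional set cannot be removed. Take $m_1=0$, $m_2=1$, $w^1_0=w^2_0=1$, and let $s$ be Lebesgue measure on an interval $E$. Let $w^2_1$ be the Cauchy transform of Lebesgue measure on an interval $E'$ disjoint from $E$. By \cite{GRS,FLLS}, along the diagonal the zeros have a limit distribution $\mu_0$. On its support $4V^{\mu_0}-V^{\mu_1}$ is constant, where $\mu_1$ is a probability measure on $E'$. Since $V^{\mu_1}$ is strictly monotone on $E$, we have $\mu_0\ne\omega_E$. Thus $t=0$ is exceptional. Arbitrarily small smooth perturbations of this Nikishin system change its limit distribution to $\omega_E$.
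\end{rem}

\section{Real supports without overlap}\label{s6}

\begin{proof}[Proof of Theorem \ref{t3}]
We show that $\sigma$ is regular. Let $\n$ be balanced, with $\n/N$ tending to an admissible direction.

Let $\Delta_1,\ldots,\Delta_\ell$ be the component intervals of all the sets $E_e$, each labeled with its edge. For $t\in\C^\ell$, let $s^t$ be the system which equals $t_as_e$ on the interval $\Delta_a$ of the edge $e$.

Two points in the same labeled interval contribute the square of their difference to $\mathcal C$. Two points in different labeled intervals contribute only if their edges have a common vertex, and then the intervals are disjoint. Hence the sign of $\mathcal C$ depends only on the numbers $\mathbf k=(k_a)$ of points in the intervals. By \eqref{gas},
\[
D_\n(s^t)=\sum_{\mathbf k}\pm Y_{\mathbf k}\,t^{\mathbf k},\qquad
Y_{\mathbf k}=\frac1{\prod k_a!}\int|\mathcal C|\prod ds_e ,
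\]
where the integral is taken with $k_a$ points in $\Delta_a$. There are $N^{\mathcal O(1)}$ terms.

Let $Y=\max Y_{\mathbf k}$. By \eqref{bump}, $Y\ge Z_\n N^{-CN}$. By Cauchy's inequality for the coefficients of a polynomial, there is $t$, depending on $\n$, with all $|t_a|=1$ and $|D_\n(s^t)|\ge Y$.

For each vertex $u$ define a function $\varphi_u$ on $E_u^+\cup E_u^-$. On $E_u^-$ it equals $1$. On an interval $\Delta_a$ of an edge $e$ leaving $u$, it equals $e^{i\theta_e}/t_a$. By disjointness, $\varphi_u$ extends to a $C^\infty$ function on a large interval, with bounds on its derivatives that do not depend on $\n$. By Jackson's theorem, there are polynomials $\pi_u$ of degree at most $\sqrt N$ with $\pi_u-\varphi_u=\mathcal O(N^{-\beta})$ for every fixed $\beta$. For large $N$ they form a gauge, and
\[
d\sigma^\pi_e=\big(1+\mathcal O(N^{-\beta})\big)\,ds^t_e .
\]
A configuration has $\mathcal O(N)$ points. So, for $\beta$ and $N$ large, \eqref{gas} gives
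\[
|D_\n(\sigma^\pi)-D_\n(s^t)|\le\mathcal O(N^{1-\beta})\sum_{\mathbf k}Y_{\mathbf k}\le Y/2 .
\]
Thus $|D_\n(\sigma^\pi)|\ge\frac12Z_\n N^{-CN}$. Lemma \ref{fekete} shows that $\sigma$ is regular, and Theorem \ref{crit} applies.
\end{proof}

\section{Application to mixed type Hermite-Pad\'e approximation}\label{s7}

Write $\widehat\sigma(z)=\int d\sigma(x)/(z-x)$. We say that a statement holds for \emph{almost every} system if it holds in the sense of Theorem \ref{t2}.

Let $\sigma_{j,k}$, $0\le j\le m_1$, $0\le k\le m_2$, be measures on compact intervals $\Delta_{j,k}$ in arbitrary position. The mixed type Hermite-Pad\'e problem for the matrix $(\widehat\sigma_{j,k})$ asks for polynomials $a_{\n,j}$, not all zero, and $d_{\n,k}$ such that $\deg a_{\n,j}<n_{1,j}$ and
\[
\mathcal R_{\n,k}:=\sum_ja_{\n,j}\widehat\sigma_{j,k}-d_{\n,k}=\mathcal O(z^{-n_{2,k}-1}).
\]
Its solutions are the nonzero elements of $\cS_\n$ for the complete bipartite graph.

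The equilibrium problem is to minimize
\[
\sum_jI(\alpha_j)+\sum_kI(\beta_k),\qquad\alpha_j=\sum_k\lambda_{j,k},\quad\beta_k=\sum_j\lambda_{j,k}.
\]
Here $\lambda_{j,k}$ lives on $\Delta_{j,k}$, the mass of $\alpha_j$ is $p_{1,j}>0$, and the mass of $\beta_k$ is $p_{2,k}>0$. Let $\omega_{j,k}$ be the constant $\gamma$ of the upper vertex $j$ minus that of the lower vertex $k$. Then \eqref{var} says that $V^{\alpha_j}+V^{\beta_k}\ge\omega_{j,k}$ quasi-everywhere on $\Delta_{j,k}$, with equality $\lambda_{j,k}$-a.e. Theorem \ref{t2} gives the following.

\begin{cor}\label{markov}
For almost every system $(\sigma_{j,k})$, along every nondegenerate direction,
\[
*\lim_{\n\in\Lambda}\mu_{a_{\n,j}}=\frac{\alpha_j}{p_{1,j}},\qquad
\lim_{\n\in\Lambda}\Big|\frac{\mathcal R_{\n,k}}{a_{\n,j}}\Big|^{1/N}=\exp\big(V^{\alpha_j}+V^{\beta_k}-\omega_{j,k}\big).
\]
The second limit holds in capacity in the complement of the intervals. For types I and II, every direction with positive components is nondegenerate.
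\end{cor}

For type II, the quotient in the corollary is the error $\widehat\sigma_{0,k}-d_{\n,k}/a_{\n,0}$. So the approximants converge geometrically in capacity where $V^{\alpha_0}+V^{\beta_k}<\omega_{0,k}$, and they diverge where the opposite inequality holds. This is the description found in \cite{GR}, now without the assumption that the intervals are disjoint. If all the intervals equal $E$, the rate is $\exp(-(1+p_{2,k})g_E)$. Hence Markov's theorem holds, in capacity in all of $\C\setminus E$, for almost every system of measures with a common interval as support.

We turn to two Nikishin systems. Let $\sigma_j$, $-m_2\le j\le m_1$, be complex measures on supports $E_j\subset\C$ of thick measures, with $E_j\cap E_{j+1}=\emptyset$. For $j\le k$ define $s_{j,j}=\sigma_j$ and $ds_{j,k}=\widehat s_{j+1,k}\,d\sigma_j$. The measures $\sigma_0,\sigma_{-1},\ldots,\sigma_{-m_2}$ generate a second system in the same way.

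In \eqref{orto} take $s=\sigma_0$, $w^1_0=w^2_0=1$ and $w^1_j=\widehat s_{1,j}$, with the analogous weights $w^2_k$ from the second system. Assume that the components of $\n_1$ and of $\n_2$ are nonincreasing. As in \cite{FLLS}, put
\[
\mathcal A_{\n,j}=a_{\n,j}+\sum_{k>j}a_{\n,k}\widehat s_{j+1,k},\qquad
\mathcal A_{\n,-k-1}(z)=\int\frac{\mathcal A_{\n,-k}(x)\,d\sigma_{-k}(x)}{z-x},
\]
for $0\le j\le m_1$ and $0\le k\le m_2$.

These functions satisfy \eqref{form} on the path $m_1\to m_1-1\to\cdots\to-m_2-1$, where the edge leaving $j$ carries $\sigma_j$. Clearly $\mathcal A_{\n,j}=\mathcal O(z^{n_{1,j}-1})$. Also $\mathcal A_{\n,-k-1}=\mathcal O(z^{-n_{2,k}-1})$, by the orthogonality relations in \cite[Section 2]{FLLS}, whose proof uses only Fubini's theorem. Thus $(\mathcal A_{\n,j})_j$ is a nonzero element of the corresponding space $\cS_\n$.

The measure $\lambda_j$ on $E_j$ has mass $\sum_{i\ge j}p_{1,i}$ for $j\ge0$, and mass $\sum_{i\ge-j}p_{2,i}$ for $j\le0$. The energy is
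\[
J=\sum_{j=-m_2-1}^{m_1}I(\lambda_j-\lambda_{j+1}),\qquad\lambda_{-m_2-1}=\lambda_{m_1+1}=0 .
\]
This is twice the energy given by the interaction matrix of \cite{FLLS}. Theorems \ref{t2} and \ref{t3} now give the following, where $E_{-m_2-1}=E_{m_1+1}=\emptyset$.

\begin{cor}
Let $n_{i,j}/N\to p_{i,j}>0$. For almost every system $(\sigma_j)$, after a suitable normalization,
\[
\lim_{\n\in\Lambda}|\mathcal A_{\n,j}|^{1/N}=\exp\big(\gamma_j-V^{\lambda_j}+V^{\lambda_{j+1}}\big),\qquad-m_2-1\le j\le m_1,
\]
in capacity in the unbounded component of $\C\setminus(E_j\cup E_{j+1})$. The same holds for every system in which the $E_j$ are real, possibly interlacing, and $\sigma_j$ is a thick measure times a $C^\infty$ function of modulus one.
\end{cor}

\begin{rem}
Convergence in capacity cannot be replaced by locally uniform convergence in this generality. Ordinary orthogonal polynomials on two intervals already have zeros in the gap. We have not treated degenerate directions, and we do not know whether regularity is necessary for equilibrium asymptotics.
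\end{rem}

\end{document}
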